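# Likelihood Updating Is Forced: A Classification of Order-Independent Update Rules for Ambiguous Beliefs

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider how an agent whose uncertainty is not described by a single probability measure should update her beliefs. We require only that the result not depend on how the states are described, on the order in which evidence arrives, or on the presence of independent coins. We determine all the rules that meet these requirements in four standard models. For sets of probabilities, the only rule is measure-by-measure updating, so its well-known failure to learn cannot be repaired within that model. For the weighted sets of Halpern and Leung, used with minimax weighted expected regret, the only rule is likelihood updating. Their dynamic consistency axiom thus becomes a theorem. For variational preferences, the rules form a one-parameter family, and each is likelihood updating after a change of variables. For the confidence preferences of Chateauneuf and Faro, the only rule divides the weights by the likelihood. We also refute a conjecture of Grove and Halpern on updating sets of probabilities.

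## 1 Introduction

An agent who cannot settle on one probability measure must still respond to evidence. For a single measure, there is broad agreement that she should condition. For ambiguous beliefs there are many competing proposals.

The following problem illustrates the difficulty, and we use it as a running example. An inspector is examining a machine that is either *sound* or *worn*; she has no idea which. A sound machine makes each part good with probability $3/4$, and a worn machine does so with probability $1/4$, independently across parts. She tests six parts and finds that five are good. This observation is 81 times as likely if the machine is sound as if it is worn.

Suppose that she represents her uncertainty by two measures, one per hypothesis. If she conditions each of them (*measure-by-measure updating*), she is exactly as ignorant about the machine as before, and no amount of testing will change that. If, after each test, she keeps only the measure that best predicted the result (*maximum-likelihood updating*), then her conclusion is determined by the first part that she happens to pick up.

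Halpern and Leung [10] proposed a way out. They attach a weight to each measure, multiply the weight by the likelihood of the evidence (*likelihood updating*), and choose acts by *minimax weighted expected regret* (MWER). The inspector then gives *worn* weight $1/81$, whatever the order of the tests. This proposal raises three questions. Are the weights needed, or would a better rule for unweighted sets do as well? If there are weights, why multiply them by the likelihood rather than, say, its square root? And does it matter that the weights are applied to regret, rather than used as in other models of ambiguity?

We answer all three questions with one theorem. Take an *update rule* to be any function that maps a belief and an event to a new belief of the same kind. We impose three axioms: relabeling or merging states makes no difference, the order of the evidence makes no difference, and an independent coin of known bias makes no difference. We assume no form of dynamic consistency, and no continuity of the rule. Nor do we assume that the new measures come from conditioning the old ones. Table 1 lists all the rules that remain.

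| Model | Rules satisfying the axioms | The inspector's conclusion |
|---|---|---|
| Sets of probabilities [7] | condition every measure | none |
| MWER [10] | $\alpha'\propto\alpha\Pr(E)$ | *worn* has weight $1/81$ |
| Variational preferences [17] | $\kappa+c'\propto(\kappa+c)/\Pr(E)$, for a fixed $\kappa>0$ | *worn* has cost $80\kappa$ |
| Confidence preferences [3] | $\alpha'\propto\alpha/\Pr(E)$ | *sound* has weight $1/81$ |

Table 1: The classification. Here $\alpha$ is the weight of $\Pr$ and $c$ is its cost; $\alpha'$ and $c'$ are those of $\Pr\mid E$.

So an inspector who accepts the axioms and wants to learn must go beyond sets of probabilities. If she uses MWER, she has no choice about how to update. If she uses additive costs, she must convert them to weights $\kappa/(\kappa+c)$ and apply likelihood updating to those. If she uses confidence preferences, the counterpart of MWER for utility, she must move her confidence toward the hypothesis that predicted the data *worse*.

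The closest earlier work is that of Grove and Halpern [9]. Building on van Fraassen's symmetry argument for conditioning [19], they characterize measure-by-measure updating by seven postulates. Our first two axioms are adapted from theirs. However, one of their postulates says that a set is updated by updating each of its members separately. This excludes at the outset every rule that compares measures by how well they predicted the evidence. We make no such assumption. Grove and Halpern also conjectured that another of their postulates could be weakened to a continuity condition. We give a counterexample.

Most characterizations of particular rules use an axiom that ties the ranking of acts after learning to their ranking before. Examples are those of Pires [18], Cheng [4], and Kovach [15] for sets of probabilities, Hill [13] for beliefs held with varying confidence, and Hanany and Klibanoff [12] and Li [16] for classes that include variational preferences. The axiom MDC (menu-dependent dynamic consistency), by which Halpern and Leung characterize likelihood updating, is also of this kind. Order independence has been studied by Gilboa and Schmeidler [8] for convex capacities, by Klawonn and Smets [14] for belief functions, and by Cripps [5] for single measures. Cattaneo [1, 2] developed likelihood-weighted sets of measures, and decisions based on them, before [10]. The device of describing a weighted set by unnormalized measures, which we use throughout, appears in his work and in [11]. To our knowledge, none of the four classifications in Table 1 was known.

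Section 2 defines the models, and Section 3 states the axioms and the main theorem. Sections 4–6 prove that there are no other rules. Section 7 considers alternatives to the third axiom, including the conjecture of Grove and Halpern. Section 8 concludes.

## 2 Four Models of Ambiguous Belief

State spaces are finite, except in Theorem 3. Measures on $S$ are row vectors and functions on $S$ are column vectors, so $\Pr f$ is the expectation of $f$. A number also denotes the corresponding constant function. Products and quotients of functions are pointwise.

Let $\mathcal P$ be a nonempty set of probability measures on $S$. Its members may carry weights $\alpha_{\Pr}\in(0,1]$ with supremum 1, or costs $c_{\Pr}\in[0,\infty)$ with infimum 0. A *belief* on $S$ is a function $I:\mathbb R_+^S\to\mathbb R_+$ of the following form, depending on the model:

$$
\begin{aligned}
\text{SET:}\quad & I(f)=\sup\nolimits_{\Pr\in\mathcal P}\ \Pr f,\\
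\text{MWER:}\quad & I(f)=\sup\nolimits_{\Pr\in\mathcal P}\ \alpha_{\Pr}\Pr f,\\
\text{VAR:}\quad & I(f)=\sup\nolimits_{\Pr\in\mathcal P}\ (\Pr f-c_{\Pr}),\\
\text{CONF:}\quad & I(f)=\inf\nolimits_{\Pr\in\mathcal P}\ (\Pr f)/\alpha_{\Pr}.
\end{aligned}
$$

In the first three models, $f$ gives the regret or loss of an act in each state, and the agent minimizes $I(f)$. Thus SET covers both maxmin expected utility and minimax expected regret. In CONF, $f$ gives utility, with the worst prize at 0, and the agent maximizes $I(f)$. As in [3], the weights in CONF are bounded away from 0.

Two sets that give the same $I$ lead to the same decisions, so we do not distinguish them. Every belief is monotone and continuous, and has $I(t)=t$ for constants $t$. Beliefs are concave in CONF and convex in the other models.

Each model is closed under the following operations.

- If $M$ is a stochastic $S\times S'$ matrix, then $(I\circ M)(f)=I(Mf)$ is a belief on $S'$. A special case is the *image* $(\varphi I)(f)=I(f\circ\varphi)$ under a map $\varphi:S\to S'$.
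- Another special case adds a coin with known distribution $\lambda$ on a finite set $C$. The result is the belief $(I\otimes\lambda)(f)=I\big(\sum_x\lambda(x)f(\cdot,x)\big)$ on $S\times C$.
- The *join* $I\vee J$ corresponds to taking the union of two sets of measures. Here and below, $\vee$ denotes pointwise minimum in CONF and pointwise maximum in the other models.

An event $E$ is *possible* for $I$ if $I(t1_E)>0$ for some $t$. In CONF this means that $\Pr(E)$ is bounded away from 0 on $\mathcal P$. In the other models it means that $\Pr(E)>0$ for some $\Pr\in\mathcal P$. More generally, a nonnegative $S\times S'$ matrix $T$ is *possible* for $I$ if $I(tT1)>0$ for some $t$. We write $\iota_E$ for the $S\times E$ matrix that extends a function on $E$ by 0.

It will help to describe all four models in the same way. Call a nonempty compact convex set $K\ne\{0\}$ of nonnegative measures *admissible* if $0\in K$ in the case of MWER and VAR, and $0\notin K$ in the case of CONF. There is no further condition for SET. Write $|m|=m1$, and let $\mu=\mu(K)$ be the maximum of $|m|$ over $K$ (in CONF, the minimum). For VAR, fix a number $\kappa>0$. Define $B(K)$ by

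$$
\begin{aligned}
\text{SET:}\quad & B(K)(f)\le v \iff m(f-v)\le 0 &&\text{for all } m\in K,\\
\text{MWER:}\quad & B(K)(f)\le v \iff mf\le v\mu &&\text{for all } m\in K,\\
\text{VAR:}\quad & B(K)(f)\le v \iff m(f-v+\kappa)\le\kappa\mu &&\text{for all } m\in K,\\
\text{CONF:}\quad & B(K)(f)\ge v \iff mf\ge v\mu &&\text{for all } m\in K.
\end{aligned}\tag{1}
$$

This is the belief given by the measures $m/|m|$ for nonzero $m\in K$, with weight $|m|/\mu$ in MWER, cost $\kappa\mu/|m|-\kappa$ in VAR, and weight $\mu/|m|$ in CONF. Note that $B(tK)=B(K)$ for $t>0$, and that $B(K)\circ M=B(KM)$ for stochastic $M$. Also, $T$ is possible for $B(K)$ exactly when $KT=\{mT:m\in K\}$ is admissible.

**Proposition 1.** *Every belief has the form $B(K)$. If $T$ is possible for $B(K)$, then $B(KT)$ is determined by $B(K)$ and $T$.*

*Proof.* The conditions in (1) are linear in $m$, so it suffices to check them on a set whose closed convex hull is $K$. We can therefore generate $K$ by the measures $\Pr$ in SET, by the measures $\Pr/\alpha_{\Pr}$ in CONF, and by 0 and the measures $\alpha_{\Pr}\Pr$ in MWER and VAR. In VAR we take $\alpha_{\Pr}=\kappa/(\kappa+c_{\Pr})$.

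For the second claim, in MWER and CONF we have $B(KT)(f)=B(K)(Tf)/B(K)(T1)$. In SET and VAR, (1) defines $B(K)$ on all of $\mathbb R^S$. This extension commutes with adding constants, so it is determined by its values on $\mathbb R^S_+$. In SET, $B(KT)(f)\le v$ iff $B(K)(T(f-v))\le0$. In VAR, the set $\{f:B(K)(f)\le\kappa\}$ is $\kappa$ times the polar of $K/\mu$. Since $0\in K$, this set determines $K/\mu$, by the bipolar theorem. $\square$

## 3 An Axiomatic Characterization of Updating

Fix one of the models. An *update rule* assigns, to each finite $S$, each belief $I$ on $S$, and each event $E$ possible for $I$, a belief $I_E$ on $E$ in the same model. The axioms are quantified over all state spaces and beliefs.

**Axiom 1.** *(Representation Independence) If $\varphi:S\to S'$ and $E=\varphi^{-1}(E')$ is possible for $I$, then $(\varphi I)_{E'}=\varphi(I_E)$.*

Provided that the evidence can be expressed in both state spaces, the agent can translate and then update, or update and then translate. The inspector's conclusion about the machine should not depend on whether her states also record the weather.

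**Axiom 2.** *(Order Independence) $I_S=I$. If $F\subseteq E$ and $F$ is possible for $I$, then $F$ is possible for $I_E$, and $(I_E)_F=I_F$.*

It follows that learning $E_1$ and $E_2$ in either order has the same effect as learning $E_1\cap E_2$.

**Axiom 3.** *(Irrelevance of Coins) If $E$ is possible for $I$ and $\lambda(D)>0$, then $(I\otimes\lambda)_{E\times D}=I_E\otimes(\lambda\mid D)$.*

If the inspector rolls a fair die, then news about the die tells her nothing about the machine, and news about the machine tells her nothing about the die.

**Theorem 1.** *The update rules satisfying Axioms 1–3 are exactly the following. In each case, measures with $\Pr(E)=0$ are dropped, the others are conditioned on $E$, and weights are rescaled to have supremum 1.*

*(a) In SET, measure-by-measure updating.*

*(b) In MWER, likelihood updating: $\Pr\mid E$ gets weight proportional to $\alpha_{\Pr}\Pr(E)$.*

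*(c) In VAR, one rule for each $\kappa\in(0,\infty)$: the weights $\kappa/(\kappa+c_{\Pr})$ are updated as in (b). The number $\kappa$ is the same for all state spaces, beliefs, and events.*

*(d) In CONF, the rule that gives $\Pr\mid E$ weight proportional to $\alpha_{\Pr}/\Pr(E)$.*

If several measures have the same conditional, we take the supremum of their new weights.

It is easy to see that these rules satisfy the axioms. Each sends $B(K)$ to $B(K\iota_E)$, so it is well defined by Proposition 1. The two sides of each axiom are then of the form $B(KT)$, for matrices $T$ that agree up to a positive scalar. The converse takes up the next three sections.

Before proving it, we note two consequences of part (b). First, Halpern and Leung [10, Theorem 2] show that MWER with likelihood updating satisfies MDC. Hence Axioms 1–3 imply MDC, although they say nothing about plans or menus. Second, consider multiplying weights by $\Pr(E)^\eta$, where $\eta\ge0$ and $\eta\ne1$. As an operation on weighted sets, this satisfies the analogues of all three axioms. By the theorem, it cannot be an operation on beliefs: it must send some two weighted sets that induce the same preferences to two that do not.

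In both (b) and (d), the rule is $I_E(f)=I(\iota_Ef)/I(1_E)$. For utility, this is the rule of Gilboa and Schmeidler [8] that puts the worst prize off $E$. The same formula thus favors the better predictor when $f$ is regret, and the worse predictor when $f$ is utility.

The proof of the converse goes as follows. Noisy evidence can always be canceled by further evidence. Using convexity, we show that updating also preserves the pointwise order among beliefs that agree about the evidence. So it is an order isomorphism, and therefore preserves the class of beliefs whose measures are all point masses. On that class, the fact that a redundant hypothesis must remain redundant forces the new costs to satisfy a linear equation, which we solve. Finally, we reduce arbitrary beliefs to this case.

## 4 Updating on Noisy Evidence

In Sections 4–6, fix a model and a rule satisfying Axioms 1–3.

We first extend Axiom 1 to random maps. Let $M$ be a stochastic $S\times S'$ matrix with $M1_{E'}=1_E$, where $E$ is possible for $I$. Let $M_E$ be its $E\times E'$ block. Then

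$$(I\circ M)_{E'}=I_E\circ M_E.\tag{2}$$

To see this, let $C$ be the set of maps $x:S\to S'$ with $x^{-1}(E')=E$, and let $\lambda(x)=\prod_sM(s,x(s))$. Then $I\circ M$ is the image of $I\otimes\lambda$ under $(s,x)\mapsto x(s)$, and the preimage of $E'$ is $E\times C$. Now apply Axiom 1, and Axiom 3 with $D=C$.

Next, let $T$ be an $S\times S'$ matrix that is possible for $I$ and has $T1\le1$. Adding the column $1-T1$ gives a stochastic matrix $\hat T$, with columns indexed by $S'\cup\{*\}$. Define

$$I\star T=(I\circ\hat T)_{S'}.$$

**Lemma 1.** *We have $I\star\iota_E=I_E$, and $I\star M=I\circ M$ for stochastic $M$. If $TT'$ is possible for $I$, then $(I\star T)\star T'$ is defined and equals $I\star(TT')$. Finally, $I\star(tT)=I\star T$ for $0<t\le1$.*

*Proof.* The first claim follows from Axiom 1 by merging the states outside $E$. The second follows from (2) and $I_S=I$.

For the third, let $T'$ have columns indexed by $S''$, and consider the belief

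$$J=I\circ\big[\,TT',\ \ T(1-T'1),\ \ 1-T1\,\big]$$

on $S''\cup\{*',*\}$. By (2), $J_{S''\cup\{*'\}}=(I\star T)\circ\hat T'$. So Axiom 2 gives $J_{S''}=(I\star T)\star T'$. On the other hand, merging $*'$ with $*$ gives $J_{S''}=I\star(TT')$.

For the last claim, apply Axiom 3 to a coin that lands heads with probability $t$, and merge all the states in which it lands tails. This gives $I\star(t\,\mathrm{id})=I$. Now use the third claim. $\square$

By rescaling, we can thus define $I\star T$ for every possible $T$, and Lemma 1 continues to hold. A *likelihood* is a strictly positive function $\ell$, and we write $I\star\ell$ for $I\star\mathrm{diag}(\ell)$. Updating by a likelihood is reversible, since $(I\star\ell)\star(1/\ell)=I$. For stochastic $M$, Lemma 1 also gives

$$(I\circ M)\star\ell=(I\star M\ell)\circ M^\ell,\qquad\text{where } M^\ell(h,s)=\frac{M(h,s)\ell(s)}{(M\ell)(h)}.\tag{3}$$

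There is only one belief on a one-point space. Taking $I$ to be that belief in (3) shows that single measures are updated by Bayes' rule.

**Lemma 2.** *Suppose that $I\le J$, that $I$ and $J$ agree on all functions that are constant on $E$ and constant off $E$, and that $E$ is possible for them. Then $I_E\le J_E$.*

*In particular, if $I\le J$ and they agree on the nonnegative functions in $\mathrm{span}(1,\ell)$, then $I\star\ell\le J\star\ell$.*

*Proof.* For beliefs $I^1,\dots,I^n$ on $S$, let $\langle I^1,\dots,I^n\rangle$ be the belief on $n$ disjoint copies of $S$ that maps $(f_1,\dots,f_n)$ to $I^1(f_1)\vee\dots\vee I^n(f_n)$. A subscript $E$ denotes updating on the union of the copies of $E$.

Suppose first that the model is not CONF, and fix $f\in\mathbb R^E_+$. Identifying the two copies of $S$ maps $\langle I,J\rangle$ to $J$. Hence

$$J_E(f)=\langle I,J\rangle_E(f,f)\ge\langle I,J\rangle_E(f,0)=\langle I,I\rangle_E(f,0).$$

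The last equality holds by Axiom 1: the beliefs $\langle I,J\rangle$ and $\langle I,I\rangle$ have the same image when, in the second copy, $E$ and its complement are each collapsed to a point.

Now take $n\ge2$ copies of $I$. Let $g_i$ be 0 on the $i$th copy of $E$ and $f$ on the others. Identifying all the copies but the $i$th shows that the updated value of $g_i$ is $\langle I,I\rangle_E(f,0)$. The average of the $g_i$ is $(1-1/n)f$ on every copy, so its updated value is $I_E((1-1/n)f)$. Since the updated belief is convex,

$$\langle I,I\rangle_E(f,0)\ge I_E((1-1/n)f).$$

Letting $n\to\infty$ gives $J_E(f)\ge I_E(f)$.

In CONF, let $b=\max f$. The same steps, using concavity, give

$$I_E(f)=\langle J,I\rangle_E(f,f)\le\langle J,I\rangle_E(f,b)=\langle J,J\rangle_E(f,b)\le J_E\big((1-1/n)f+b/n\big),$$

and we again let $n\to\infty$.

For the last claim, scale $\ell$ so that $\ell\le 1$, and apply the first claim to $I\circ\hat T$ and $J\circ\hat T$, where $T=\mathrm{diag}(\ell)$. $\square$

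Note that the proof of the first claim uses only Axiom 1.

## 5 Updating Simple Beliefs

Let $H$ be a finite state space, whose elements we think of as hypotheses. A *cost vector* is a function $c\ge0$ on $H$ with minimum 0. We require $c=0$ in SET and $c<1$ in CONF. The *simple belief* $V_c$ is defined by

$$V_c(f)=\begin{cases}\max_h\,(f_h-c_h)&\text{in SET and VAR,}\\ \max_h\, f_h/(1+c_h)&\text{in MWER,}\\ \min_h\, f_h/(1-c_h)&\text{in CONF.}\end{cases}$$

Thus $V_0$ represents complete ignorance. In the running example, the inspector starts with $V_0$ on $\{\mathit{sound},\mathit{worn}\}$ and ends with $V_0\star(81,1)$.

**Lemma 3.** *For every cost vector $c$ and likelihood $\ell$, the belief $V_c\star\ell$ is simple.*

*Proof.* Call $I$ *join-preserving* if $I(f\vee f')=I(f)\vee I(f')$ for all $f,f'$. Simple beliefs are join-preserving.

Conversely, a join-preserving belief is the image of a simple belief under the inclusion of a subset of $H$. In MWER, this holds because $I(f)=\max_hf_hI(1_{\{h\}})$. In SET and VAR, extend $I$ to $\mathbb R^H$ by adding constants. The set $\{I\le0\}$ is closed, downward closed, and closed under maxima. So it is $\{f\le a\}$ for some $a\in[0,\infty]^H$, and $I(f)=\max_h(f_h-a_h)$. In SET this set is a cone, so each $a_h$ is 0 or $\infty$. In CONF, the set $\{I\ge1\}$ is similarly $\{f\ge a\}$ for some $a\in[0,1]^H$, and homogeneity gives $I(f)=\min_{h:a_h>0}f_h/a_h$.

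For $A\subseteq H$, let $I^A$ be the image of $I$ under the map $h\mapsto(h,1_A(h))$ into $H\times\{0,1\}$. Given two functions on $H$, the belief $I^A$ applies $I$ to the function that agrees with the first off $A$ and with the second on $A$. Since $I$ is monotone, it is join-preserving iff

$$I^A\vee I^\emptyset\vee I^H=I^\emptyset\vee I^H\quad\text{for all }A\subseteq H.\tag{4}$$

Let $\mathcal F(I)$ consist of the beliefs on $H\times\{0,1\}$ whose image on $H$ is $I$. This set is closed under joins. View $\ell$ as a function on $H\times\{0,1\}$. By (3), updating by $\ell$ maps $\mathcal F(I)$ to $\mathcal F(I\star\ell)$, and maps $I^A$ to $(I\star\ell)^A$. Its inverse is updating by $1/\ell$. By Lemma 2, both maps preserve order, so they preserve joins. Hence (4) passes from $I$ to $I\star\ell$.

Thus $V_c\star\ell$ is the image of a simple belief on a subset of $H$. By (3), $V_c=(V_c\star\ell)\star(1/\ell)$ is also the image of a belief on that subset. Since $V_c$ depends on every coordinate, the subset is $H$. $\square$

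In SET, this already shows that $V_0\star\ell=V_0$. The next two lemmas concern the other three models. Write $V_c\star\ell=V_{c^\ell}$, and let $\tau=\ell c^\ell$.

**Lemma 4.** *Let $p$ be a probability on $H$. Extend $c$ and $\ell$ to a new hypothesis $z$, with $\ell_z=p\ell$ and $c_z\ge pc$. Suppose that either $c_z=pc$ or $p$ is not a point mass. Then adding $z$ leaves $\tau$ unchanged on $H$. Moreover, $\tau_z\ge p\tau$, with equality if $c_z=pc$.*

*Proof.* Let $M$ be the stochastic matrix that leaves each $h\in H$ fixed and sends $z$ to the distribution $p$. Since $c_z\ge pc$, we have $V_{(c,c_z)}\circ M=V_c$. The extended likelihood is $M\ell$. Let $(d,d_z)$ be the updated costs on $H\cup\{z\}$. By (3),

$$V_{(d,d_z)}\circ M^\ell=V_{c^\ell},\tag{5}$$

where $M^\ell$ fixes each $h\in H$ and sends $z$ to the distribution $p'$ with $p'_h=p_h\ell_h/\ell_z$.

If $p$ is the point mass on $h$, then $z$ is a duplicate of $h$. Applying (3) to the map that swaps them gives $d_z=d_h$. Then (5) gives $d=c^\ell$, and we are done.

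So suppose that $p$ is not a point mass. Compare the sets of $f\ge0$ on which the two sides of (5) are at most 1 (in CONF, at least 1). In MWER and VAR we get

$$\{0\le f\le1+d\}\cap\{p'f\le1+d_z\}=\{0\le f\le1+c^\ell\},$$

and in CONF we get

$$\{f\ge1-d\}\cap\{p'f\ge1-d_z\}=\{f\ge1-c^\ell\}.$$

In each case the right side is a full-dimensional polyhedron. It has no facet with normal $p'$, since $p'$ has at least two nonzero coordinates. The constraint involving $p'$ is therefore redundant. This means that $d=c^\ell$ and $d_z\ge p'c^\ell$. Multiplying by $\ell_z$ gives $\tau_z\ge p\tau$.

Finally, suppose that $c_z=pc$. Apply what we have just proved to the costs $(c^\ell,p'c^\ell)$, the reciprocal likelihood, and $p'$. This is allowed, since $p'(1/\ell)=1/\ell_z$. The resulting costs are $(c,e)$ for some $e\ge pc=c_z$. By reversibility, the original likelihood takes $(c,e)$ to $(c^\ell,p'c^\ell)$.

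The beliefs $V_{(c,e)}$ and $V_{(c,c_z)}$ are pointwise comparable. Both give $V_c$ when composed with $M$, so they agree on the nonnegative functions in $\mathrm{span}(1,M\ell)$. By Lemma 2, their updates compare in the same way. Hence $p'c^\ell\ge d_z$, and equality holds. $\square$

**Lemma 5.** *There is a constant $\kappa\ne0$ such that, for all $H$, $c$, and $\ell$, there is a $Z>0$ with*

$$\ell\,(c^\ell+\kappa)=Z\,(c+\kappa).\tag{6}$$

*Proof.* We first show that

$$\ell c^\ell\in\mathrm{span}(1,\ell,c).\tag{7}$$

A nonzero row vector that annihilates $1$, $\ell$, and $c$ is a multiple of $p-q$, where $p$ and $q$ are probabilities with $p\ell=q\ell$ and $pc=qc$. Add a hypothesis $z$ with this likelihood and this cost. By Lemma 4, $p\tau=\tau_z=q\tau$. So the row vector annihilates $\tau$ as well, which proves (7).

Call $(c,\ell)$ *generic* if $|H|\ge4$ and $1,\ell,c$ are linearly independent. Applying (7) to the reverse update gives $c\in\mathrm{span}(1,\ell,\tau)$. Thus, if $(c,\ell)$ is generic, then so is $(c^\ell,1/\ell)$, and the coefficient of $c$ in (7) is nonzero. There are then unique numbers $Z\neq0$, $\kappa(c,\ell)$, and $\kappa'$ with

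$$\ell\,(c^\ell+\kappa')=Z\,(c+\kappa(c,\ell)).\tag{8}$$

Dividing by $Z\ell$ shows that $\kappa'=\kappa(c^\ell,1/\ell)$.

*The number $\kappa(c,\ell)$ does not depend on $\ell$.* Let $k$ be a likelihood such that $1,c,\ell,k$ are independent. Since $c^k=(c^\ell)^{k/\ell}$, (7) and (8) give

$$kc^k\in\mathrm{span}(\ell,k,\ell c^\ell)=\mathrm{span}\big(\ell,\,k,\,c+\kappa(c,\ell)\big).$$

By (8) for $k$, this span also contains $c+\kappa(c,k)$. It does not contain 1, so $\kappa(c,k)=\kappa(c,\ell)$. Since $|H|\ge4$, a single $k$ works for any two generic choices of $\ell$. We can therefore write $\kappa(c)$, for every $c\ne0$ with $|H|\ge4$.

*The number $\kappa(c)$ does not depend on $c$.* Lemma 4 lets us add a hypothesis with any allowed cost $c_z$. If $c_z=0$, duplicate a hypothesis of cost 0. If $c_z>0$, take $p$ close to, but different from, the point mass on such a hypothesis. Equation (8) for the extension restricts to (8) on $H$, so $\kappa(c)$ is unchanged. Any two cost vectors have a common extension, namely their disjoint union. So $\kappa(c)$ is a constant $\kappa$, and $\kappa'=\kappa$ in (8).

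*Equation (6) always holds, with $Z>0$.* This is trivial if $\ell$ is constant. Otherwise, let $p$ be uniform on $H$. Add two hypotheses $z$ and $z'$, both with likelihood $p\ell$, and with costs $c_{z'}>c_z=pc$. The extension is generic, so it satisfies (6) for some $Z\neq0$. By Lemma 4, $\tau_{z'}\ge p\tau=\tau_z$, so $Z>0$. Restricting to $H$ gives (6).

*The constant $\kappa$ is not 0.* Suppose that it is, so that $\ell c^\ell=Zc$. Consider pairs $(c,\ell)$ of the following kind. Exactly one hypothesis has positive cost, and its likelihood is strictly between 1 and 2. All the others have likelihood 1 or 2, and both values occur. The disjoint union of two such pairs can be built from either one by Lemma 4. So all such pairs have the same $Z$, say $Z_0$.

Now take $n\ge2$ hypotheses of cost 0 and one of positive cost, and update $n$ times. In the $i$th update, give likelihood 2 to the $i$th hypothesis of cost 0, likelihood 1 to the others of cost 0, and likelihood $2^{1/n}$ to the remaining one. Each update preserves the zero costs and multiplies the positive cost by $Z_02^{-1/n}$. The product of the $n$ likelihoods is constant, so the final belief is the initial one. Hence $Z_0^n=2$. This cannot hold for both $n=2$ and $n=3$. $\square$

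Since $\min c^\ell=0$, the number $Z$ in (6) is determined by $Z\min_h\big((c_h+\kappa)/\ell_h\big)=\kappa$. It remains to find $\kappa$.

**Lemma 6.** *In every model, if $E$ is possible for $V_0$, then $(V_0)_E$ is the belief $V_0$ on $E$. The constant of Lemma 5 satisfies $\kappa>0$ in VAR, $\kappa=1$ in MWER, and $\kappa=-1$ in CONF.*

*Proof.* In CONF, the only event possible for $V_0$ is $H$. In the other models, fix $h\in E$, and let $J(f)$ be the maximum of $f$ over $\{h\}\cup(H\setminus E)$. By Axiom 1, $J_E(f)=f_h$. By Lemma 2, $(V_0)_E\ge J_E$. Since $h$ was arbitrary, $(V_0)_E(f)=\max_{E}f$.

In VAR, the belief $V_0$ on $\{1,2,3\}$ is obtained from $V_0$ on $\{1,2,3,z\}$ by sending $z$ to 1 or 3 with equal probability. Update on $\{1,2\}$. By Lemma 1 and the first claim, we get $V_0$ on $\{1,2\}$ if we start with $V_0$ on $\{1,2,z\}$, update by the likelihood $(1,1,1/2)$, and merge $z$ with 1. So the new cost of hypothesis 2 is 0. Equation (6) then gives $Z=1$, and the new cost of $z$ is $\kappa$. Costs are nonnegative, so $\kappa>0$.

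In MWER and CONF, let $M$ have rows $P=(1/2,1/2)$ and $Q=(3/4,1/4)$. We have $\frac23Q\le P\le2Q$, so in both models $V_{(0,1/2)}\circ M$ is the single measure $P$. Update by a likelihood $\ell$ for which $x=P\ell/Q\ell$ is close to 1. By (3) and (6),

$$V_{(0,d)}\circ M^\ell=P^\ell,\qquad\text{where } d=(1/2+\kappa)x-\kappa.$$

The rows of $M^\ell$ satisfy $Q^\ell/P^\ell=(3x/2,\ x/2)$. In MWER, evaluating at $(1,0)$ gives $3x/2\le1+d$, that is, $(\kappa-1)(x-1)\ge0$. In CONF, evaluating at $(0,1)$ gives $x/2\ge1-d$, that is, $(\kappa+1)(x-1)\ge0$. Since $x$ can lie on either side of 1, the result follows. $\square$

Putting $c=0$ in (6), we see that $V_0\star\ell$ has weights $\ell/\max\ell$ in MWER and $(\min\ell)/\ell$ in CONF. In VAR, its costs satisfy $\kappa/(\kappa+c^\ell)=\ell/\max\ell$. This establishes the last column of Table 1.

## 6 Updating Arbitrary Beliefs

In VAR, we now define $B$ using the constant $\kappa$ of Lemma 5. Suppose that $K$ and $KT$ are admissible. Call $(K,T)$ *good* if

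$$B(K)\star T=B(KT).$$

To prove Theorem 1, it suffices to show that every such pair is good, and then take $T=\iota_E$.

First, $(K,T)$ is good if $K$ is a polytope. Let $R$ be a matrix whose rows have convex hull $K$. Write $R=\iota_E\,\mathrm{diag}(\ell)\,M$, where $E$ indexes the nonzero rows, $\ell$ gives their masses, and $M$ is stochastic. By Lemmas 1 and 6, $V_0\star R=(V_0\star\ell)\circ M$. By our description of $V_0\star\ell$, this is $B(K)$. The same argument applies to $RT$, so

$$B(K)\star T=V_0\star(RT)=B(KT).$$

We cannot simply pass to a limit, since the rule is not assumed to be continuous. Instead we use Lemma 2.

**Lemma 7.** *If $\{(m1,\,mT1):m\in K\}\subseteq\mathbb R^2$ is a polytope, then $(K,T)$ is good.*

*Proof.* After scaling $T$ and replacing $K$ by $K\hat T$, we can assume that $T=\iota_E$. Let $\pi(m)=(|m|,m(E))$. Fix $f\in\mathbb R_+^E$, and let $v=B(K\iota_E)(f)$.

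Let $K^+$ consist of all $m\ge0$ such that $\pi(m)\in\pi(K)$ and $m\iota_E$ satisfies the linear inequality in (1) for this $f$ and $v$, with $\mu=\mu(K\iota_E)$. For $m_0\in K$, let $K^-$ be the convex hull of $m_0$ and one preimage in $K$ of each vertex of $\pi(K)$.

Then $K^-\subseteq K\subseteq K^+$, and all three sets have the same image under $\pi$. Both $K^-$ and $K^+$ are admissible polytopes. (If $0\in K$, then $(0,0)$ is a vertex of $\pi(K)$, and its only preimage is 0.) The three beliefs are pointwise ordered, and they agree on functions that are constant on $E$ and constant off $E$. By Lemma 2 and the result for polytopes,

$$B(K^-\iota_E)(f)\le B(K)_E(f)\le B(K^+\iota_E)(f)\le v,$$

with all inequalities reversed in CONF. As $m_0$ varies, the supremum of the first term (in CONF, its infimum) is $v$. So $B(K)_E(f)=v$. $\square$

*Proof of Theorem 1.* In SET, we can take $K$ to consist of probability measures. The set in Lemma 7 is then a segment, and we are done.

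In the other models, we add states so that the update splits into steps to which Lemma 7 applies. Let $g=T1$. Choose a polytope $Q\supseteq K$ of nonnegative measures. In CONF, choose it so that $qg>0$ for all $q\in Q$. Let $q_1,\dots,q_k$ be its nonzero vertices, and put $d_i=|q_i|$ and $e_i=q_ig$. Add $k$ new states to $S$, and let $\tilde K$ be the convex hull of $K$ and the point masses on the new states. Fix $m_0\in K$, taking $m_0=0$ in MWER and VAR.

Define the block matrices

$$
R=\begin{pmatrix}\mathrm{id}\\ (m_0)_{i\le k}\end{pmatrix},\quad
T_1=\begin{pmatrix}\mathrm{id}&0\\0&\mathrm{diag}(d_i)\end{pmatrix},\quad
T_2=\begin{pmatrix}T&0\\0&\mathrm{diag}(e_i/d_i)\end{pmatrix},\quad
T_3=\begin{pmatrix}\mathrm{id}\\ (m_0T/e_i)_{i\le k}\end{pmatrix}.
$$

The lower blocks of $R$ and $T_3$ are listed by rows, and that of $T_3$ is taken to be 0 if $m_0=0$. Then $\tilde KR=K$ and $T_1T_2T_3=RT$.

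Lemma 7 applies to $(\tilde K,R)$, $(\tilde K,T_1)$, and $(\tilde KT_1T_2,T_3)$. In each case the upper rows of the matrix sum to 1, so the planar set is the convex hull of a segment and finitely many points.

Lemma 7 also applies to $(\tilde KT_1,T_2)$. Here the planar set is the convex hull of $\{(|m|,mg):m\in K\}$ and the points $(d_i,e_i)$. By the choice of $Q$, this is the polytope $\{(|q|,qg):q\in Q\}$.

By Lemma 1, therefore,

$$B(K)\star T=B(\tilde K)\star(RT)=\big((B(\tilde K)\star T_1)\star T_2\big)\star T_3=B(\tilde KT_1T_2T_3)=B(KT).\qquad\square$$

## 7 Alternatives to the Third Axiom

Many rules for sets of probabilities discard some measures and condition the rest. These include maximum-likelihood updating, its relative and threshold variants [4, 15], and the threshold method of Epstein and Schneider [6] when it is applied to the current set. Every such rule satisfies the following axiom.

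**Axiom 4.** *(Unanimity) If all the measures in $\mathcal P$ that give $E$ positive probability have the same conditional on $E$, then $I_E$ is that single measure.*

**Theorem 2.** *In SET, measure-by-measure updating is the only rule satisfying Axioms 1, 2, and 4.*

*Proof.* By Theorem 1, it suffices to derive Axiom 3. We identify a belief with its closed convex set of probability measures.

First suppose that $D=C$. Divide $[0,1]$ into intervals of lengths $\lambda(x)$, and also into $n$ cells of equal length. Let $\tilde\lambda$ be the joint distribution of the interval $x$ and the cell $i$ containing a uniformly random point, taken on its support. Let $Q$ belong to the update of $I\otimes\tilde\lambda$ on the event $s\in E$.

For each $j:S\to\{1,\dots,n\}$, the event $i=j(s)$ has probability $1/n$ conditional on $s\in E$, under every measure in $I\otimes\tilde\lambda$ for which this is defined. By Axioms 1 and 4, it has probability $1/n$ under $Q$. Varying $j$ at a single state shows that $Q(s,i)=Q(s)/n$. An interval meets at most two cells that it does not contain, so $|Q(s,x)-Q(s)\lambda(x)|\le2/n$.

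By Axiom 1, every member of $(I\otimes\lambda)_{E\times C}$ is the image of such a $Q$, for every $n$. It is therefore a product with $\lambda$. Again by Axiom 1, the marginals on $E$ make up $I_E$. This proves Axiom 3 for $D=C$, and hence (2).

For general $D$, let $\Psi(I)$ be the marginal on $S$ of $(I\otimes\lambda)_{S\times D}$. Apply (2) first to the matrix that redraws the coin within $D$, and then to a matrix acting only on $S$. We get

$$(I\otimes\lambda)_{S\times D}=\Psi(I)\otimes(\lambda\mid D)\quad\text{and}\quad\Psi(I\circ M)=\Psi(I)\circ M.$$

In particular, $\Psi$ fixes single measures. By Lemma 2, $\Psi(V_0)$ dominates every point mass, so $\Psi(V_0)=V_0$. Every belief on two states has the form $V_0\circ M$, so it too is fixed. For $f\in[0,1]^S$, taking $M=[f,\,1-f]$ now gives $\Psi(I)(f)=I(f)$. By homogeneity, $\Psi(I)=I$. Axiom 3 follows from Axiom 2, by updating first on $S\times D$ and then on $E\times D$. $\square$

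Thus a representation-independent rule that discards measures either never changes any decision by doing so, or sometimes depends on the order of the evidence.

Could a continuity condition take the place of axioms like 3 and 4? Grove and Halpern [9] asked a question of this kind. They consider functions $\mathit{Upd}(X,E)$ on arbitrary sets $X$ of probability measures over arbitrary measurable spaces, with the following postulates.

- P1. The updated measures give $E$ probability 1.
- P2. Updating commutes with taking images under measurable surjections, as in Axiom 1.
- P3. $\mathit{Upd}(\mathit{Upd}(X,E),F)=\mathit{Upd}(X,E\cap F)$.
- P4. $\mathit{Upd}(X,E)=X$ if every member of $X$ gives $E$ probability 1.
- P5. $\mathit{Upd}(X,E)=\bigcup_{\Pr\in X}\mathit{Upd}(\Pr,E)$.
- P6\*. For all $\Pr$, $E$, and $\epsilon>0$, there is a $\delta>0$ such that $\Pr(A\mid E)<\delta$ implies $\Pr'(A)<\epsilon$ for all $\Pr'\in\mathit{Upd}(\Pr,E)$.

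They conjectured [9, Section 5] that only two functions satisfy these postulates: measure-by-measure updating, and *constraining*, which keeps just the members of $X$ that already give $E$ probability 1.

**Theorem 3.** *There is an update function satisfying P1–P5 and P6\* that is neither measure-by-measure updating nor constraining.*

*Proof.* Let $\Pr(E)>0$. Say that a measurable function $h$ on $E$ is *feasible for $(\Pr,E)$ with bound $U$* if $1\le h\le U$ and

$$\int_E\big(h+\log(U/h)\big)\,d\Pr\le1.$$

Let $\Pr_h$ be the probability measure concentrated on $E$ whose density with respect to $\Pr$ is proportional to $h$. Let $\mathit{Upd}(\Pr,E)$ consist of the measures $\Pr_h$ with $h$ feasible for some bound. It is empty if $\Pr(E)=0$. Extend $\mathit{Upd}$ to sets by P5.

P1 is immediate. For P2, pulling back a feasible function gives a feasible function. Pushing $\Pr_h$ forward replaces $h$ by a conditional expectation, which is feasible by Jensen's inequality.

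The function 1 is always feasible. Since $h-\log h\ge1$, every bound satisfies $U\le\exp(1/\Pr(E)-1)$. This gives P4. It also gives P6\*, because $\Pr_h(A)\le U\Pr(A\mid E)$.

For P3, note that $\Pr_h$ has the same null sets as $\Pr\mid E$. So we can assume that $F\subseteq E$ and $\Pr(F)>0$. All integrals below are with respect to $\Pr$. A function $k$ with $1\le k\le W$ is feasible for $(\Pr_h,F)$ with bound $W$ iff

$$\int_Fh\,\big(k+\log(W/k)\big)\le\int_Eh.\tag{9}$$

Suppose that (9) holds and that $h$ is feasible with bound $U$. Since $h\ge1$,

$$\int_F\Big(hk+\log\frac{UW}{hk}\Big)\le\int_Eh+\int_E\log(U/h)\le1.$$

So $hk$ is feasible for $(\Pr,F)$. This proves one inclusion in P3.

For the other, let $u$ be feasible for $(\Pr,F)$. Increase its bound $U$ until $\int_F(u+\log(U/u))=1$. For $\theta\in[1,U]$, let $h=\max(1,\theta u/U)$ on $F$ and $h=\theta$ on $E\setminus F$. The function

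$$G(\theta)=\int_E\big(h+\log(\theta/h)\big)$$

is continuous, with $G(1)=\Pr(E)\le1$ and $G(U)\ge1$. Choose $\theta$ with $G(\theta)=1$. Then $h$ is feasible for $(\Pr,E)$ with bound $\theta$.

Let $W=U/\theta$, and let $k=u/h=\min(u,W)$ on $F$. Wherever $h>1$ on $F$, we have $k=W$. So on $F$,

$$h\log(W/k)=\log(W/k)=\log(U/u)-\log(\theta/h).$$

Since $\log(\theta/h)=0$ on $E\setminus F$, the left side of (9) is $1-\int_E\log(\theta/h)$. This equals $\int_Eh$, because $G(\theta)=1$. Thus $k$ is feasible for $(\Pr_h,F)$, and $hk=u$. This proves P3.

Finally, if $\Pr(E)<1$, then every $h\ge1$ that is uniformly close enough to 1 is feasible. So if $E$ also contains two states of positive probability, a single measure is updated to infinitely many. Neither of the conjectured functions does this. $\square$

The construction also covers finitely additive measures on algebras. Apply it to the corresponding Baire measures on the Stone space, where events become clopen sets and measurable maps become continuous maps.

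## 8 Conclusion

We have determined all the update rules that satisfy three invariance requirements in four models of ambiguity. The results explain the choices made by Halpern and Leung. Sets of probabilities cannot learn from complete ignorance unless a hypothesis is refuted outright. Weights on regret can, and they must be updated by likelihood. Additive costs can too, but only by imitating such weights.

Two features of the framework matter. First, a rule depends only on the current belief and the evidence. An agent who goes back to her original set of measures and her whole history at each step, as in [6], or whose update depends on an earlier plan, as in [12], is using information that her current belief does not contain. Second, a rule must be defined on the whole model. The theorem says nothing about smaller classes, such as convex capacities, that are not closed under the operations of Section 2. It would be interesting to classify the rules for smooth ambiguity preferences, and for the class of all ambiguity-averse preferences.
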